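# A short proof that duals of Tirilman spaces have a unique subsymmetric basic sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Kutzarova, Sarı and Stankov proved that, for sufficiently small $\gamma$, every subsymmetric basic sequence in the dual of the Tirilman space $Ti(p,\gamma)$ is equivalent to the canonical basis, which is not symmetric. We give a short proof that starts from the definition of the norm and quotes no structural result about these spaces. It works for every $0<\gamma<1$.

## 1. Introduction

Fix $1<p<\infty$ and $0<\gamma<1$, and let $1/p+1/q=1$. The Tirilman space $X=Ti(p,\gamma)$ was introduced by Casazza and Shura [CS], following Tzafriri. It is the completion of the finitely supported real sequences $c_{00}$ under the norm determined by

$$
\|x\|=\max\Big\{\|x\|_\infty,\ \sup\,\gamma n^{-1/q}\sum_{i=1}^n\|E_ix\|\Big\}.\tag{1}
$$

The supremum runs over all $n$ and all finite sets $E_1<\dots<E_n$, and $Ex$ is the restriction of $x$ to $E$. We write $(e_j)$ for the unit vector basis and $(e_j^*)$ for its coordinate functionals.

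A basic sequence is *subsymmetric* if it is unconditional and equivalent to all its subsequences. It is *symmetric* if it is equivalent to all its permutations.

**Theorem.** *Let $1<p<\infty$ and $0<\gamma<1$. Then $(e_j^*)$ is a subsymmetric basis of $X^*$, every subsymmetric basic sequence in $X^*$ is equivalent to it, and it is not symmetric.*

### Previous results

The first space with these properties was found by Casazza, Dilworth, Kutzarova and Motakis [CDKM]. For sufficiently small $\gamma$, the Theorem is the main result of Dilworth, Kutzarova, Sarı and Stankov [DKSS]. Theirs is the only proof I know of. It quotes:

- two block estimates in $X$, and the absence of $\ell_p$ from $X$ [CS, Sa];
- Sarı's theorem that $X$ contains no symmetric basic sequence, which rests on his theory of envelope functions [Sa].

It then excludes $\ell_q$ from $X^*$ by a complementation argument. It also adapts an argument of Junge, Kutzarova and Odell [JKO] to show that normalized block sequences in $X^*$ with vanishing supremum norms are asymptotic-$\ell_q$.

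Some of the quoted results have other proofs. For $Ti(2,1/2)$, non-symmetry follows from a construction of disjointly supported copies of $\ell_\infty^n$ [JKO]. Manoussakis and Pelczar [MP, §2] proved the upper $\ell_p$-estimate and the absence of $\ell_p$ for all $0<\gamma<1$, using tree analyses of norming functionals.

### What is new

The contribution is a simpler proof, with the previously quoted work either proved here or avoided.

1. The asymptotic-$\ell_q$ argument, with its three small parameters and its separation of large and small coefficients, is replaced by one counting inequality (Lemma 2).
2. The same inequality gives non-symmetry, by reading a square matrix along its rows and along its columns. Neither Sarı's theorem nor the construction in [JKO] is needed.
3. Both conclusions use the fact that averaging reduces an upper $\ell_p$ constant by a fixed factor (Lemma 3). This takes a single expansion of the norm by (1). No tree analysis or complementation argument is needed.
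4. The upper $\ell_p$-estimate itself follows from a direct induction that puts weights on the gaps between blocks (Lemma 1).

The range $0<\gamma<1$ is a by-product.

Several ideas are borrowed. The division into cases by supremum norm follows [CDKM, DKSS], and cutting blocks into pieces of nearly equal norm comes from [JKO]. Iterated averages of rapidly increasing length are standard for Tsirelson-type spaces and are used for these spaces in [MP]. The idea that symmetry would force $\ell_p$ behaviour is Sarı's.

We cite two textbook theorems, only to pass to block sequences.

- **James** [LT, Theorem 1.b.5]: a space with a shrinking, boundedly complete basis is reflexive.
- **Bessaga–Pełczyński** [LT, Proposition 1.a.12]: in a space with a basis, every seminormalized weakly null sequence has a subsequence equivalent to a block sequence.

## 2. Block estimates

We write $\|\cdot\|$ for the norms of both $X$ and $X^*$, and $\|\cdot\|_r$ for the $\ell_r$-norm of the coordinates. A *block* is a nonzero finitely supported vector or functional. The notation $x<y$ means $\max\operatorname{supp}x<\min\operatorname{supp}y$.

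By (1) and duality, the unit vectors have norm one in both spaces. Both norms are monotone in the absolute values of the coordinates, and are unchanged when coordinates are moved in an order-preserving way. In particular, $(e_j^*)$ is a subsymmetric basic sequence. Also, every block $f\in X^*$ attains its norm at a unit vector supported in $\operatorname{supp}f$, which we call a *norming vector* for $f$.

For blocks $u_1<\dots<u_n$ in $X$, (1) gives

$$
\gamma\sum_{i=1}^n\|u_i\|\le n^{1/q}\Big\|\sum_{i=1}^nu_i\Big\|.\tag{2}
$$

If $x\in c_{00}$ and $\|x\|>\|x\|_\infty$, then $x$ has an *optimal splitting*: a decomposition $x=u_1+\dots+u_n$ into $n\ge2$ successive blocks with equality in (2). Indeed, in (1) we may discard the sets that miss $\operatorname{supp}x$ and enlarge the others to cover it. This leaves finitely many splittings, and $n=1$ cannot attain the norm because $\gamma<1$.

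Put $C=(2/(1-\gamma^p))^{1/p}$.

**Lemma 1.** *For normalized blocks $x_1<\dots<x_m$ in $X$ and $a\in\mathbb R^m$,*

$$
\Big\|\sum a_je_j\Big\|\le\Big\|\sum a_jx_j\Big\|\le C\|a\|_p.
$$

*Proof.* Identify $a$ with $\sum a_je_j$ and write $Ta=\sum a_jx_j$. For the first inequality, use induction on $|\operatorname{supp}a|$. The case $\|a\|=\|a\|_\infty$ is clear. Otherwise, an optimal splitting $a=\sum u_i$ gives

$$
\|a\|=\gamma n^{-1/q}\sum\|u_i\|\le\gamma n^{-1/q}\sum\|Tu_i\|\le\|Ta\|.
$$

For the second inequality, it suffices to show that whenever $y=y_1+\dots+y_m$ is a sum of $m\ge2$ successive blocks,

$$
(1-\gamma^p)\|y\|^p\le W:=\sum_{j=1}^{m-1}w_j,
\qquad\text{where } w_j=\|y_j\|^p+\|y_{j+1}\|^p.
$$

Use induction on $|\operatorname{supp}y|$. Since $\sum\|y_j\|^p\le W$, the case $\|y\|=\|y\|_\infty$ is clear. Otherwise take an optimal splitting $y=u_1+\dots+u_n$. Let $n_j$ count the $u_i$ supported in $\operatorname{supp}y_j$, and let $S$ index the remaining $u_i$. Applying (2) inside each $y_j$ gives

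$$
n^{1/q}\|y\|\le\sum_j n_j^{1/q}\|y_j\|+\sum_{i\in S}\gamma\|u_i\|.
$$

Since $\sum n_j+|S|=n$, Hölder's inequality yields

$$
\|y\|^p\le W+\gamma^p\sum_{i\in S}\|u_i\|^p.
$$

For $i\in S$, the block $u_i$ is a sum of nonzero restrictions of $y_s,\dots,y_t$ for some $s<t$. By induction, $(1-\gamma^p)\|u_i\|^p\le w_s+\dots+w_{t-1}$. No $w_j$ is used twice, because at most one $u_i$ meets both $y_j$ and $y_{j+1}$. Hence

$$
(1-\gamma^p)\|y\|^p\le(1-\gamma^p)W+\gamma^pW=W.\qquad\square
$$

Dually, for normalized blocks $f_1<\dots<f_m$ in $X^*$ and $a\in\mathbb R^m$,

$$
C^{-1}\|a\|_q\le\Big\|\sum a_jf_j\Big\|\le\Big\|\sum a_je_j^*\Big\|\le\gamma^{-1}m^{1/q}\|a\|_\infty.\tag{3}
$$

To check these three inequalities in order, let $f=\sum a_jf_j\neq0$.

- If $x_j$ is a norming vector for $f_j$, then $\sum a_jb_j=f(\sum b_jx_j)\le C\|f\|\|b\|_p$ for every $b\in\mathbb R^m$.
- Write a norming vector for $f$ as $\sum b_jz_j$, where $z_j$ is a unit vector supported in $\operatorname{supp}f_j$. Lemma 1 gives $\|\sum b_je_j\|\le1$, so $\|f\|\le\sum|a_jb_j|\le\|\sum a_je_j^*\|$.
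- Taking singletons in (1) gives $\sum_{j\le m}|x(j)|\le\gamma^{-1}m^{1/q}\|x\|$.

Put $D=(2C/\gamma)^q$.

**Lemma 2.** *If $f=f_1+\dots+f_m$ is a sum of successive blocks in $X^*$, then*

$$
\|f\|^q\le D\Big(\sum_{j=1}^m\|f_j\|^q+m\|f\|_\infty^q\Big).
$$

*Proof.* Let $\delta=\|f\|_\infty$. Read each $f_j$ from left to right, cutting off a piece as soon as its norm is at least $\delta$. Every piece has norm at most $2\delta$, and only the last piece of each $f_j$ can have norm less than $\delta$. By the lower bound in (3), the total number $n$ of pieces satisfies

$$
n\le m+C^q\delta^{-q}\sum\|f_j\|^q.
$$

By the upper bound in (3), $\|f\|^q\le(2\delta/\gamma)^qn$. Combine these and use $C\ge1$. $\square$

## 3. Averaging

Say that a block sequence $(x_j)_{j\ge1}$ in $X$ has *upper constant* $A$ if $\|\sum a_jx_j\|\le A\|a\|_p$ for all $a\in c_{00}$. A *$p$-blocking* of $(x_j)$ is a sequence of the form

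$$
y_k=\sum_{j\in F_k}c_jx_j,\qquad F_1<F_2<\cdots,\qquad c_j>0,\qquad\sum_{j\in F_k}c_j^p=1.
$$

A $p$-blocking of a $p$-blocking is again a $p$-blocking. Fix $\theta$ with $\gamma<\theta<1$.

**Lemma 3.** *A block sequence with upper constant $A$ has a $p$-blocking with upper constant $\theta A$.*

*Proof.* By scaling, assume $A=1$. Choose successive sets $F_k$ of sizes $1=m_1<m_2<\cdots$, growing so fast that the vectors $y_k=m_k^{-1/p}\sum_{j\in F_k}x_j$ satisfy

$$
\|y_1+\dots+y_{k-1}\|_1\le m_k^{1/q}.
$$

Note that $\|y_k\|\le1$. We claim that

$$
\Big\|\sum b_ky_k\Big\|\le\gamma\|b\|_p+3\|b\|_\infty\qquad(b\in c_{00}).\tag{4}
$$

This suffices. Sum the $y_k$ in consecutive groups of $N$ and multiply each sum by $N^{-1/p}$. By (4), the resulting $p$-blocking has upper constant $\gamma+3N^{-1/p}$, which is at most $\theta$ for large $N$.

To prove (4), assume $\|b\|_\infty=1$ and put $y=\sum b_ky_k$. Then $\|y\|_\infty\le1$. By (1), it remains to fix $E_1<\dots<E_n$ and bound the seminorm

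$$
\rho(z)=\gamma n^{-1/q}\sum_{i=1}^n\|E_iz\|
$$

at $z=y$. Choose $r$ with $m_r\le n<m_{r+1}$, and write

$$
y=u+b_ry_r+v,\qquad u=\sum_{k<r}b_ky_k,\qquad v=\sum_{k>r}b_ky_k.
$$

The first two terms satisfy $\rho(u)\le n^{-1/q}\|u\|_1\le1$ and $\rho(b_ry_r)\le\|y_r\|\le1$.

The last term has the form $v=\sum c_jx_j$, where $\|c\|_p\le\|b\|_p$ and $|c_j|^p\le1/n$. Let $J_i=\{j:E_ix_j\ne0\}$. These sets become pairwise disjoint when the least element of each nonempty one is deleted. Since $(x_j)$ has upper constant $1$,

$$
\sum_{i=1}^n\|E_iv\|^p\le\sum_{i=1}^n\sum_{j\in J_i}|c_j|^p\le\|b\|_p^p+n\cdot\frac1n.
$$

Hölder's inequality gives $\rho(v)\le\gamma(\|b\|_p^p+1)^{1/p}\le\gamma\|b\|_p+1$. Adding the three bounds proves (4). $\square$

**Corollary 4.** *For every normalized block sequence $(f_j)$ in $X^*$, there are finite sets $F_1<F_2<\cdots$ and positive numbers $a_j$ such that*

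$$
\sum_{j\in F_k}a_j^q=1\quad\text{for all }k,
\qquad\Big\|\sum_{j\in F_k}a_jf_j\Big\|\longrightarrow\infty.
$$

*Proof.* Let $x_j$ be a norming vector for $f_j$. By Lemma 1 and $k$ applications of Lemma 3, $(x_j)$ has a $p$-blocking whose terms all have norm at most $C\theta^k$. Choose one of these terms, $\sum_{j\in F_k}c_jx_j$, with $F_k$ beyond the sets already chosen. Put $a_j=c_j^{p-1}$ for $j\in F_k$. Then $\sum_{j\in F_k}a_j^q=1$, and

$$
1=\Big(\sum_{j\in F_k}a_jf_j\Big)\Big(\sum_{j\in F_k}c_jx_j\Big)
\le C\theta^k\Big\|\sum_{j\in F_k}a_jf_j\Big\|.\qquad\square
$$

## 4. Proof of the Theorem

**Reduction to block sequences.** By (2) and (3), a sum of $n$ successive blocks, each of norm at least $\varepsilon$, has norm at least $\gamma\varepsilon n^{1/p}$ in $X$ and at least $C^{-1}\varepsilon n^{1/q}$ in $X^*$. So in either space, a coordinate series with bounded partial sums is Cauchy. Thus $(e_j)$ is boundedly complete and shrinking. It follows that $(e_j^*)$ is a basis of $X^*$ and, by James's theorem, that $X^*$ is reflexive.

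Let $(g_j)$ be a subsymmetric basic sequence in $X^*$. It is seminormalized, since otherwise some subsequence would have $\|g_{n_j}\|/\|g_j\|$ tending to $0$ or $\infty$. It is weakly null by reflexivity, since every weak cluster point lies in its closed span and has all coefficients zero.

By Bessaga–Pełczyński and subsymmetry, $(g_j)$ is equivalent to a seminormalized block sequence $(f_j)$. Block sequences in $X^*$ are unconditional, so we may take $\|f_j\|=1$. Like $(g_j)$, the sequence $(f_j)$ is equivalent to all its subsequences.

**Uniqueness.** Let $c=\inf_j\|f_j\|_\infty$, and suppose that $c=0$. Take $F_k$ and $a_j$ from Corollary 4. Choose $n_1<n_2<\cdots$ with $\|f_{n_j}\|_\infty^q\le1/|F_k|$ whenever $j\in F_k$. Lemma 2 gives

$$
\Big\|\sum_{j\in F_k}a_jf_{n_j}\Big\|^q\le2D\qquad\text{for every }k.
$$

Since $\|\sum_{j\in F_k}a_jf_j\|\to\infty$, this contradicts the equivalence of $(f_j)$ and $(f_{n_j})$.

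Hence $c>0$. Keeping only a largest coordinate of each $f_j$ gives the first inequality below, and (3) gives the second:

$$
c\Big\|\sum b_je_j^*\Big\|\le\Big\|\sum b_jf_j\Big\|\le\Big\|\sum b_je_j^*\Big\|\qquad(b\in c_{00}).
$$

So $(f_j)$, and hence $(g_j)$, is equivalent to $(e_j^*)$.

**Non-symmetry.** Let $R>0$. Corollary 4, applied to $(e_j^*)$, gives positive numbers $a_1,\dots,a_m$ with $\sum a_j^q=1$ and $\|\sum a_je_j^*\|\ge R$. Consider the $m\times m$ matrix all of whose rows equal $(a_1,\dots,a_m)$. Reading it by rows and by columns gives two functionals,

$$
g=(a_1,\dots,a_m,\ \dots,\ a_1,\dots,a_m),\qquad
h=(a_1,\dots,a_1,\ \dots,\ a_m,\dots,a_m),
$$

which are rearrangements of each other. Each row has norm at least $R$. By (3), the $j$th column has norm at most $\gamma^{-1}m^{1/q}a_j$. Applying (3) to $g$ and Lemma 2 to $h$, we obtain

$$
\|g\|^q\ge C^{-q}R^q\,m,\qquad\|h\|^q\le D(\gamma^{-q}+1)\,m.
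$$

Thus $\|g\|/\|h\|\to\infty$ as $R\to\infty$. Place these pairs, for $R=1,2,\dots$, on consecutive intervals of $\mathbb N$. The rearrangements combine into one permutation $\pi$ for which $(e^*_{\pi(j)})$ is not equivalent to $(e_j^*)$. $\square$
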